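# Sharp Hartogs extension of line bundles and reflexive sheaves across $q$-convex sets with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornæss, Sibony and Wold proved that holomorphic line bundles on an $n$-manifold extend across the sublevel sets of a $q$-convex exhaustion with corners if $q\ge(2n+3)/3$. We lower this bound to $(n+3)/2$ when there is a strictly plurisubharmonic function, and to $(n+2)/2$ on Stein spaces. For neighbourhoods of compact laminations in $\mathbb P^n$, we lower the required leaf dimension from $2n/3$ to $(n+1)/2$. All these bounds are optimal. The results hold for reflexive sheaves of any rank, and normal singularities are allowed.

## 1. Results

Throughout, $X$ is a normal complex space of pure dimension $n$.

A function has **type $k$** at $p\in X$ if, in some local embedding into $\mathbb C^N$, it is the restriction of a $C^2$ function whose Levi form at $p$ has at most $k-1$ eigenvalues $\le0$. It is **$q$-convex** if it has type $n-q+1$ everywhere. On a manifold this means at least $q$ positive eigenvalues, which is the convention of [FSW]. A function is **$q$-convex with corners** if it is locally the maximum of finitely many $q$-convex functions.

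Let $\operatorname{Refl}(U)$ be the category of reflexive coherent sheaves on $U$. A closed set $K\subset X$ is **removable** if restriction $\operatorname{Refl}(X)\to\operatorname{Refl}(X\setminus K)$ is an equivalence. Every vector bundle on $X\setminus K$ then extends uniquely to a reflexive sheaf, and all morphisms extend. On a manifold, line bundles extend as line bundles, since reflexive sheaves of rank one are invertible.

### Previous results

Fornæss, Sibony and Wold [FSW] proved that line bundles on a manifold extend across $\{\rho\le c\}$ in two cases:

- $\rho$ is a proper 3-convex Morse function (their Theorem 1.7);
- $\rho$ is a $q$-convex exhaustion with corners and $3q\ge2n+3$ (their Theorem 1.8, which uses the smoothing theorem of [DF]).

Together with their Theorem 1.6, this extends line bundles from a neighbourhood of a compact lamination in $\mathbb P^n$ with leaves of dimension $d\ge2n/3$.

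In higher rank, the local extension theory is due to Siu [S1, S2]. Andrist, Shcherbina and Wold [ASW] proved the following global statement, which Siu had formulated. On a Stein manifold of dimension at least 3, vector bundles extend across holomorphically convex compact sets, up to finitely many singular points. Counterexamples in dimension 2, and for general compact sets, appear in [FSW, Iv, Ch]. Faltings proved that formal vector bundles along an irreducible subvariety of $\mathbb P^n$ of dimension $>n/2$ are algebraizable ([Fa]; see [BR, Theorem 2.12]).

The preprint [Al] asserts that, in our convention, $q\ge4$ always suffices for line bundles in the presence of corners. Theorem E(1) below, with $n=5$ and $q=r=4$, disproves that assertion.

### New results

**Theorem A.** *Let $K\subset X$ be compact and $1\le q\le r\le n$. Assume that:*

1. *near each boundary point, $K=\{\rho\le0\}$ for some function $\rho$ that is $q$-convex with corners;*
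2. *some neighbourhood of $K$ carries a function $\psi$ that is $r$-convex with corners.*

*If $2q+r\ge2n+3$, then $K$ is removable.*

The function $\psi$ need not be proper or related to $\partial K$. Theorem 1.8 of [FSW] is the special case of line bundles on a manifold with $\psi=\rho$. On any open subset of a Stein space we can take $r=n$, and the condition becomes $2q\ge n+3$.

**Theorem B.** *Suppose $X$ has a 3-convex exhaustion; for example, $X$ is Stein and $n\ge3$. Let $\rho$ be an exhaustion that is $q$-convex with corners. If $2q\ge n+2$, then every set $\{\rho\le c\}$ is removable.*

**Theorem C.** *Let $\rho:X\to I$ be proper and 3-convex, where $I=(a,b)$ or $[a,b)$. Then $\{\rho\le c\}$ is removable for every $c\in I$.*

**Theorem D.** *Let $\Lambda\subset\mathbb P^n$ be a nonempty compact set laminated by complex manifolds of dimension $d$, with $n/2<d<n$. Every neighbourhood $U$ of $\Lambda$ contains a neighbourhood $U'$ such that each reflexive sheaf on $U$ is isomorphic on $U'$ to a reflexive sheaf on $\mathbb P^n$. That sheaf is unique up to isomorphism. In particular, every line bundle on $U$ restricts to some $\mathcal O(a)$ on $U'$.*

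**Theorem E.** *The bounds in Theorems A, B and D are optimal, already for line bundles on manifolds.*

1. *Let $2\le q\le r\le n$ and $2q+r\le2n+2$. There is an $n$-manifold with an $r$-convex function, a $q$-convex exhaustion with corners $\rho$, and a line bundle on some $\{\rho>c\}$ that does not extend. For $r=n$ the manifold is a domain in $\mathbb C^n$.*
2. *If $n\ge3$ and $2q\le n+1$, there are such an exhaustion and such a line bundle on $\mathbb C^n$ itself.*
3. *If $1\le d\le n/2$, Theorem D fails for some connected $d$-dimensional submanifold.*

Theorems A, B and D enlarge the known range even for line bundles on manifolds. Theorem C is the closest to Siu's classical theory. It extends [FSW, Theorem 1.7] to all ranks and to singular spaces.

Theorems A and C also contain the theorem of [ASW]. Choose an exhaustion $\rho\ge0$ that vanishes exactly on $K$ and is strictly plurisubharmonic off $K$. Then apply A to $\{\rho\le1\}$, and C to $X\setminus K$.

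We use neither smoothing nor Morse theory. At a corner we extend the sheaf across each face separately and compare the extensions. The cocycle condition need only be checked on triples containing one distinguished face, and $\psi$ supplies that face.

## 2. Quoted facts

The first two facts are standard; see [GR] for background.

**(T1)** A reflexive sheaf is locally the kernel of a map $\mathcal O^a\to\mathcal O^b$. Its sections therefore obey the identity theorem on connected open subsets of $X$. If $\mathcal F,\mathcal G$ are reflexive, so is $\mathcal Hom(\mathcal F,\mathcal G)$. A coherent sheaf on $X$ is reflexive if and only if it is torsion-free and its sections extend across analytic sets of codimension at least 2. Pullback by a submersion of manifolds preserves reflexivity.

**(T2)** A holomorphic germ $\pi:(X,p)\to(\mathbb C^n,0)$ with an isolated zero has a finite, open, surjective representative with $\pi^{-1}(0)=\{p\}$. The functor $\pi_*$ identifies coherent sheaves upstairs with coherent sheaves downstairs endowed with an action of the algebra $\pi_*\mathcal O$. By (T1), it preserves reflexivity.

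Let $1\le k<n$, and let $P_b\subset\mathbb C^{n-k}$ be the polydisc of radius $b$ about 0. For a polydisc $D\subset\mathbb C^k$ about 0, a nonempty open set $D'\subset D$, and $0<a<b$, put
$$T=D\times(P_b\setminus\overline P_a),\qquad H=T\cup(D'\times P_b).$$

**(T3)** If $\mathcal G$ is reflexive on $D\times P_b$, its sections over $H$ extend to $D\times P_b$. If $k\le n-2$, so do its sections over $T$. This is the classical Hartogs theorem, because by Cartan's Theorem A, $\mathcal G$ is a kernel as in (T1) on each smaller polydisc.

**(T4) Siu's theorem** ([S1]; [S2, p. 225]). *If $k\le n-2$, every reflexive sheaf on $H$ extends to a reflexive sheaf on $D\times P_b$.*

Siu's hypothesis is $\mathcal F^{[k]}=\mathcal F$, meaning that local sections extend uniquely across analytic sets of dimension $\le k$. Reflexive sheaves satisfy it when $k\le n-2$, and the double dual of a coherent extension is a reflexive extension.

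## 3. From local to global extension

Let $W\subset X$ be open and $p\in X$. We define two properties of $W$ at $p$. In both, $V$ is an arbitrary neighbourhood of $p$, and $V'$ is a smaller one that may depend on the object being extended.

- **(E0)** We have $p\in\overline W$, and every holomorphic function on $V\cap W$ agrees on $V'\cap W$ with a holomorphic function on $V'$.
- **(E1)** Property (E0) holds, and every reflexive sheaf on $V\cap W$ is isomorphic on $V'\cap W$ to a reflexive sheaf on $V'$.

Both hold trivially if $p\in W$. By (T1), property (E0) gives unique extension, as germs at $p$, for sections of any reflexive sheaf defined near $p$. The same follows for morphisms between such sheaves, and for isomorphisms by also extending the inverse.

**Lemma 1.** *Let $S\subset X$ be compact.*

*(a) Suppose $W$ has (E0) at every point of $S$, and $\mathcal G$ is reflexive near $W\cup S$. Then each section of $\mathcal G$ over $W$ extends to a neighbourhood of $W\cup S$.*

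*(b) Suppose $W$ has (E1) at every point of $S$. Then each reflexive sheaf on $W$ extends to a neighbourhood of $W\cup S$.*

*Proof.* Choose finitely many open sets $V_i'\Subset V_i$ such that the $V_i'$ cover $S$ and a local extension exists on each $V_i$. For $x\in S$ put $I(x)=\{i:x\in\overline{V_i'}\}$. Choose a connected neighbourhood $N_x$ of $x$ that lies in $V_i$ for $i\in I(x)$ and misses $V_i'$ for $i\notin I(x)$. Put $V_i''=V_i'\cap\bigcup_xN_x$.

(a) Each $N_x$ meets $W$, so the extensions indexed by $I(x)$ agree on $N_x$. Hence the extensions on the sets $V_i''$ patch.

(b) Let $\mathcal F_i$ be the local extensions of $\mathcal F$, with isomorphisms $\alpha_i:\mathcal F_i\to\mathcal F$ on $V_i\cap W$. By (a), $\alpha_i^{-1}\alpha_j$ extends to a morphism $\phi_{ij}$ near $S\cap\overline{V_i'}\cap\overline{V_j'}$. Shrink each $N_x$ so that $\phi_{ij}$ is defined on it for all $i,j\in I(x)$. The identity theorem gives $\phi_{ii}=\mathrm{id}$ and $\phi_{ij}\phi_{jl}=\phi_{il}$ on $N_x$. Thus $\mathcal F$ and the sheaves $\mathcal F_i|_{V_i''}$ glue. ∎

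The next lemma is modelled on Kashiwara's non-characteristic deformation lemma [KS, Proposition 2.7.2].

**Lemma 2.** *Let $(U_t)_{0\le t\le1}$ be an increasing family of open sets with $U_t=\bigcup_{s<t}U_s$ for $t>0$. Suppose that for each $s<1$ there is a compact set $S_s$ such that, for every open $V\supset S_s$, we have $U_t\subset U_s\cup V$ for some $t>s$.*

*(a) Suppose $U_t$ has (E0) on $S_s$ whenever $s\le t$ and $s<1$. Then $\mathcal G(U_1)\to\mathcal G(U_0)$ is bijective for every reflexive $\mathcal G$ defined near $U_1\cup\bigcup_{s<1}S_s$.*

*(b) If the same hypothesis holds with (E1), then $\operatorname{Refl}(U_1)\to\operatorname{Refl}(U_0)$ is an equivalence.*

*Proof.* Let $\mathcal G$ be as in (a), or, in case (b), any reflexive sheaf on $U_1$. In both cases, for each $s<1$, $\mathcal G$ has an extension to a neighbourhood of $U_1\cup S_s$. In case (b) this is Lemma 1(b).

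Suppose $\sigma\in\mathcal G(U_1)$ vanishes on $U_0$. There is a largest $s$ with $\sigma|_{U_s}=0$. If $s<1$, then $\sigma$ extends near each $x\in S_s$, and the extension vanishes near $x$ because $x\in\overline{U_s}$. So $\sigma$ vanishes on some $U_t$ with $t>s$, a contradiction. This proves injectivity, and the same argument works with any $U_t$ in place of $U_1$.

Consequently, for a given section over $U_0$, there is a largest $s$ such that it extends to $U_s$. Lemma 1(a) forces $s=1$. This proves (a).

In case (b), apply this to $\mathcal Hom$ sheaves: each functor $\operatorname{Refl}(U_t)\to\operatorname{Refl}(U_0)$ is fully faithful. The extensions of a given sheaf to the various $U_t$ are therefore canonically compatible, so there is a largest $s$ such that it extends to $U_s$. Lemma 1(b) forces $s=1$. ∎

We use two kinds of families.

**(F1)** Let $K$ be closed and nonempty. Let $\psi:K\to\mathbb R$ be continuous, with $\{\psi\ge t\}$ compact for each $t\in\psi(K)$. Put
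$$W_t=X\setminus\{x\in K:\psi(x)\le t\}.$$
As $t$ decreases from $\max\psi$ to $-\infty$, these sets increase from $X\setminus K$ to $X$. After reparametrization they form a family as in Lemma 2, with compact sets $K\cap\{\psi=t\}$. That set lies in $W_{t'}$ for all $t'<t$. So it suffices to check (E0) or (E1) for $W_{\psi(p)}$ at each $p\in K$.

**(F2)** Let $u$ and $w\ge0$ be continuous, with $w$ compactly supported. For $0\le t\le1$ put
$$U_t=\{u+tw>0\},\qquad S_t=\{u+tw=0\}\cap\operatorname{supp}w.$$
By compactness this is a family as in Lemma 2. For $s\le t$ we have $S_s\setminus U_t\subset S_t$. So it suffices to check (E0) or (E1) for $U_t$ at the points of $S_t$.

## 4. Local extension at a corner

### A finite map adapted to several functions

We refine the use of Levi polynomials in [AG]. Let $u_1,\dots,u_m$ vanish at $p$ and have types $k_1,\dots,k_m$ there. Assume $k=\sum k_i\le n$.

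One embedding in $\mathbb C^N$, with $p=0$, serves for all the functions. Indeed, take the product of the given embeddings $z^i$. On $X$, the remaining coordinates $z'$ equal $\Phi_i(z^i)$ for some holomorphic $\Phi_i$, and we use the extension $u_i(z^i)+|z'-\Phi_i(z^i)|^2$.

Choose a linear map $\ell_i:\mathbb C^N\to\mathbb C^{k_i-1}$ on whose kernel the Levi form of $u_i$ at 0 is positive definite. For large $C$, each $u_i+C|\ell_i|^2$ is strictly plurisubharmonic near 0. Let $f_{i,x}$ be the Levi polynomial of $u_i$ at $x$, with $f_{i,x}(x)=0$, and put $\ell_{i,x}(y)=\ell_i(y-x)$. By Taylor's formula there is $\varepsilon>0$ such that, for all $x,y$ near 0,
$$u_i(y)-u_i(x)\ge\operatorname{Re}f_{i,x}(y)-C|\ell_{i,x}(y)|^2+\varepsilon|y-x|^2.\tag{1}$$
The polynomial map $g_x=(f_{i,x},\ell_{i,x})_i:\mathbb C^N\to\mathbb C^k$ depends continuously on $x$ and vanishes at $x$.

We may add to each component of $g_x$ a fixed homogeneous cubic in $y-x$. This preserves (1), after shrinking $\varepsilon$ and the neighbourhood. We choose the cubics so that the zero set of $g=g_0$ in $X$ has dimension $n-k$ at $p$.

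To do so, suppose the first $j-1$ components cut out a germ of pure dimension $n-j+1\ge1$. Take a linear form $\lambda$ that vanishes identically on none of its irreducible components. For all but finitely many $c$, the $j$-th component of $g$ plus $c\lambda^3$ also vanishes identically on none of them.

We keep the same notation for the perturbed maps. Complete $g$ by $n-k$ generic linear forms to a finite map as in (T2):
$$\pi=(g,h):(X,p)\to(\mathbb C^k\times\mathbb C^{n-k},0).$$
The sets $\Omega=\pi^{-1}(D\times P_b)$ form a basis of neighbourhoods of $p$.

Let $\Gamma\subset\mathbb C^k$ be the open set where $\operatorname{Re}f_i>C|\ell_i|^2$ for all $i$; here $(f_i,\ell_i)_i$ denote the coordinates of $\mathbb C^k$. Then $0\in\overline\Gamma$. By (1), the set
$$W=\bigcap_i\{u_i>0\}$$
contains both $g^{-1}(\Gamma)$ and $g^{-1}(0)\setminus\{p\}$ near $p$.

Suppose $k<n$, $b$ is small and $0<a<b$. By compactness, for all sufficiently small $D$, and with $D'=D\cap\Gamma$,
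$$\pi^{-1}(H)\subset W.\tag{2}$$

**Lemma 3.** *If $\sum k_i\le n$, then $p\in\overline W$. If $\sum k_i\le n-1$, then $W$ has (E0) at $p$.*

*Proof.* The first assertion holds because $\pi$ is open and $0\in\overline\Gamma$.

For the second, let $\sigma$ be holomorphic on $V\cap W$, and choose $\Omega\subset V$ satisfying (2). Applying (T3) to $\pi_*\mathcal O$ gives $\tilde\sigma\in\mathcal O(\Omega)$ equal to $\sigma$ on $\pi^{-1}(H)$.

Let $x\in W\cap\Omega$ be close to $p$, and let $A$ be the connected component through $x$ of $\Omega\cap g_x^{-1}(0)$. It has dimension at least $n-k\ge1$, so it is not compact. By (1), $A\subset W$.

Since $g_x$ is uniformly close to $g$, we have $g(A)\subset\frac12\overline D$. The closed noncompact set $A$ cannot lie in the compact set $\pi^{-1}(\frac12\overline D\times\overline P_a)$, so it meets $\pi^{-1}(T)$. Thus the component of $W\cap\Omega$ containing $x$ meets $\pi^{-1}(H)$, and $\tilde\sigma(x)=\sigma(x)$ by the identity theorem. ∎

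**Lemma 4.** *If $u(p)=0$ and $u$ has type $k\le n-2$ at $p$, then $W=\{u>0\}$ has (E1) at $p$.*

*Proof.* Property (E0) follows from Lemma 3. Let $\mathcal F$ be reflexive on $V\cap W$, and use the construction above with $m=1$.

At points near $p$, the Levi form of $u$ is positive definite on $\ker dg$, which has codimension at most $k$. The Levi form of $\beta\circ g$ vanishes on $\ker dg$ for any smooth $\beta$. Hence, on a fixed neighbourhood of $p$,
$$u+\beta\circ g\ \text{ has type }k+1\ \text{ for every smooth real }\beta.\tag{3}$$

Fix a small $b$. Choose $\eta>0$ with $u>\eta$ on $\pi^{-1}(\{0\}\times(\overline P_b\setminus P_{b/2}))$. Then choose $a<b/2$ with $u<\eta$ on $\pi^{-1}(\{0\}\times\overline P_a)$. For small $D$ we have $\Omega\subset V$, the inclusion (2), and
$$\Omega\cap\{u>\eta\}\subset\pi^{-1}(T),\qquad \Omega\cap\{u\le\eta\}\subset h^{-1}(P_{b/2}).\tag{4}$$

*Construction of the extension.* By (T4), $\pi_*\mathcal F|_H$ extends to a reflexive sheaf $\mathcal E$ on $D\times P_b$. The action of $\pi_*\mathcal O$ is a section over $T$ of $\mathcal Hom(\pi_*\mathcal O,\mathcal End\,\mathcal E)$. It extends by (T3), and it remains an algebra action by the identity theorem. By (T2), and after taking a double dual, we obtain a reflexive sheaf $\mathcal F'$ on $\Omega$ with $\mathcal F'\cong\mathcal F$ on $\pi^{-1}(T)$.

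*Extension of the isomorphism.* Take smooth compactly supported functions $\theta:D\to[0,1]$ and $\theta':P_b\to[0,1]$, with $\theta=1$ near 0 and $\theta'=1$ on $P_{b/2}$. Put $w=\eta\,\theta(g)\theta'(h)$, and consider the family (F2) in $\Omega$:
$$U_t=\{u-\eta+tw>0\}.$$
At a point of $S_t$ we have $u\le\eta$, so by (4), $w=\eta\theta(g)$ nearby. By (3) and Lemma 3, $U_t$ has (E0) there.

The set $U_1$ and the sets $S_s$ with $s<1$ lie in $\Omega\cap W$, where both sheaves are defined. By Lemma 2(a), the isomorphism and its inverse extend from $U_0\subset\pi^{-1}(T)$ to $U_1$, and they remain mutually inverse. Finally, $U_1$ coincides with $W$ near $p$. ∎

**Proposition 5.** *Let $u_0,\dots,u_m$ vanish at $p$ and have types $k_0,\dots,k_m$ there. Put $W_i=\{u_i>0\}$ and $W=\bigcup W_i$.*

*(a) If $k_i\le n-1$ for all $i$, and $k_0+k_i\le n$ for $i\ge1$, then $W$ has (E0) at $p$.*

*(b) The set $W$ has (E1) at $p$ if*
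$$k_i\le n-2,\qquad k_i+k_j\le n-1\quad(i\ne j),\qquad k_0+k_i+k_j\le n\quad(1\le i<j).$$

*Proof.* (a) By Lemma 3, a function on $W$ extends from each $W_i$ to a germ at $p$. All these germs equal the one obtained from $W_0$, because $p\in\overline{W_0\cap W_i}$.

(b) Property (E0) holds by (a). Given $\mathcal F$, Lemma 4 provides reflexive sheaves $\mathcal F_i$ near $p$ and isomorphisms $\alpha_i:\mathcal F_i\to\mathcal F$ over $W_i$. By Lemma 3, $\alpha_i^{-1}\alpha_j$ extends from $W_i\cap W_j$ to an isomorphism $\phi_{ij}$ near $p$.

The identity $\phi_{ij}\phi_{j0}=\phi_{i0}$ holds on $W_0\cap W_i\cap W_j$. This set accumulates at $p$ by Lemma 3, so the identity holds near $p$. Therefore, on $W_i\cap W_j$ near $p$,
$$\alpha_j\phi_{j0}=\alpha_i\phi_{ij}\phi_{j0}=\alpha_i\phi_{i0}.$$
The maps $\alpha_i\phi_{i0}$ thus patch to an isomorphism $\mathcal F_0\to\mathcal F$ over $W$ near $p$. ∎

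## 5. Proofs of Theorems A, B and C

**Theorem A.** Put $k=n-q+1$ and $k'=n-r+1$. The numerical hypotheses say
$$1\le k'\le k,\qquad 2k+k'\le n.$$
In particular, $k\le n-2$ and $2k\le n-1$.

Use the family (F1) defined by $\psi$. Near $p\in K$,
$$W_{\psi(p)}=\{\psi>\psi(p)\}\cup\{\rho>0\},$$
where the second set is omitted if $p$ is interior to $K$.

Write $\psi-\psi(p)$ and $\rho$ as maxima, and discard the branches that are negative at $p$. The remaining branches vanish at $p$ and have type $k$. At least one of them comes from $\psi$ and has type $k'$; call it $u_0$. Proposition 5(b) gives (E1), and Lemma 2(b) finishes the proof. ∎

**Theorem C.** Use (F1) with $K=\{\rho\le c\}$ and $\psi=\rho$. Since $\rho$ has type $n-2$, Lemmas 4 and 2(b) apply. ∎

**Theorem B.** Let $\psi$ be a 3-convex exhaustion. Choose a large $C$ and then $c'>c$ with
$$\{\rho\le c\}\subset\{\psi\le C\}\subset\{\rho\le c'\}.$$
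The branches of $\rho$ have type $k=n-q+1$, and $2k\le n$.

Let $Y$ be either $X$ or $\{\rho>c\}$. Apply (F1) in $Y$ to the set $Y\cap\{\rho\le c'\}$ and the function $\rho$. By Proposition 5(a) and Lemma 2(a),
$$\operatorname{Refl}(Y)\to\operatorname{Refl}(\{\rho>c'\})\ \text{ is fully faithful.}\tag{5}$$
Hence $\operatorname{Refl}(X)\to\operatorname{Refl}(\{\rho>c\})$ is fully faithful too.

Now let $\mathcal F$ be reflexive on $\{\rho>c\}$. Theorem C extends $\mathcal F|_{\{\psi>C\}}$ to a reflexive sheaf $\mathcal F'$ on $X$. The two sheaves are isomorphic on $\{\rho>c'\}$, and hence on $\{\rho>c\}$ by (5). ∎

## 6. Laminations: proof of Theorem D

Laminations are understood as in [FSW]. Each leaf is a connected complex manifold injectively immersed in $\mathbb P^n$, and the closure of a leaf is a union of leaves. Our hypothesis implies $d\ge2$.

We adapt Deligne's join construction from the proof of the Fulton–Hansen connectedness theorem (see [FL]). We extend the pulled-back sheaf on a join, and then descend it to $\mathbb P^n$.

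### Step 1. Exhaustions of leaves

*There is a finite set of smooth functions on $\mathbb P^n$ such that every leaf $L$ has an exhaustion $\tau_L\ge0$ which is locally a constant plus the restriction of one of them.*

Cover $\Lambda$ by finitely many lamination charts $V_i$. Choose smooth functions $\theta_i\ge0$ on $\mathbb P^n$ with $\sum\theta_i=1$ on $\Lambda$ and $C_i=\Lambda\cap\operatorname{supp}\theta_i\subset V_i$.

Form a graph whose vertices are the pairs $(i,P)$, where $P\subset L$ is a plaque of $V_i$ meeting $C_i$. Join $(i,P)$ and $(j,P')$ when $P\cap C_i$ meets $P'\cap C_j$. The graph is locally finite, because $P\cap C_i\cap C_j$ is compact in $L$ and is covered by the disjoint open plaques of $V_j$. It is connected because $L$ is.

Let $\nu$ be the graph distance from a fixed vertex, and let $P_i(y)$ be the plaque of $V_i$ through $y$. Put
$$\tau_L(y)=\sum_{i:\,y\in C_i}\nu(i,P_i(y))\,\theta_i(y).$$
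Each sublevel set lies in finitely many of the compact sets $P\cap C_i$. Locally, $\tau_L$ is a constant plus $\sum e_i\theta_i$ with $e_i\in\{0,1\}$. This proves the claim.

### Step 2. Joins

Let $M_m=(\mathbb C^{n+1}\setminus0)^{m+1}/\mathbb C^*$, with the diagonal action, and write its points as $[x,y_1,\dots,y_m]$. It is a $(\mathbb C^*)^m$-bundle over $(\mathbb P^n)^{m+1}$.

For leaves $L_1,\dots,L_m$, let $J=J(L_1,\dots,L_m)$ be the pullback of this bundle to $\mathbb P^n\times L_1\times\dots\times L_m$. It is a connected manifold of dimension $n+m(d+1)$, injectively immersed in $M_m$. The map $\varpi:J\to\mathbb P^n$ given by $[x]$ is a surjective submersion, and $J$ is the fibre product of the $J(L_j)$ over $\mathbb P^n$.

Define on $M_m$
$$\varphi_m=\log\frac{|x|^2\,|y_1|^2\cdots|y_m|^2\,\bigl(|x|^2+\sum|y_j|^2\bigr)}{\bigl(\sum|y_j-x|^2\bigr)^{m+2}}.$$
It equals $+\infty$ exactly on $\Delta_m=\{x=y_1=\dots=y_m\}$. It tends to $-\infty$ at the boundary of $M_m$ in $\mathbb P^{(m+1)(n+1)-1}$. Thus the sets $\{\varphi_m\ge c\}$ are compact, and the sets $\{\varphi_m>c\}$ form a basis of neighbourhoods of $\Delta_m$.

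Fix $(v_1,\dots,v_m)\ne0$ and consider the $(n+1)$-dimensional submanifold parametrized by $x\mapsto[x,x+v_1,\dots,x+v_m]$. On it the denominator is constant. The logarithm of each factor of the numerator is plurisubharmonic, and that of the last factor is strictly so. Hence $\varphi_m$ has type $m(n+1)$ off $\Delta_m$.

The type is preserved by restriction to $J$, and
$$\dim J-m(n+1)=\begin{cases}d\ge2,&m=1,\\ 2d-n\ge1,&m=2.\end{cases}\tag{6}$$

### Step 3. Extension on joins

*Let $c\in\mathbb R$. The restriction $\operatorname{Refl}(J)\to\operatorname{Refl}(J\cap\{\varphi_m>c\})$ is an equivalence for $m=1$, and is fully faithful for $m=2$.*

Put $\tau=\sum\tau_{L_j}([y_j])$. Fix a smooth nonincreasing function $\theta$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Given $A>0$, choose a smooth compactly supported $\chi:\mathbb R\to[0,1]$ equal to 1 near $[c-A,c]$. Apply (F2) on $J$ with
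$$u=\min(\varphi_m-c,1),\qquad w=A\,\theta(\varepsilon\tau)\,\chi(\varphi_m).$$
The function $w$ has compact support in $J$.

At a point of $S_t$ we have $c-A\le\varphi_m\le c$, and nearby
$$u+tw=\varphi_m-c+tA\theta(\varepsilon\tau).$$
By Step 1, the last term has local extensions to $M_m$ whose Levi forms are $O(A\varepsilon)$, uniformly on the compact set $\{c-A\le\varphi_m\le c\}$. So for $\varepsilon$ small, depending on $A$, the function $u+tw$ has type $m(n+1)$ on $S_t$.

By (6) and Lemmas 2–4, the assertion holds with $J$ replaced by
$$U_1=\{\varphi_m+A\theta(\varepsilon\tau)>c\}.$$
As $A\uparrow\infty$ and $\varepsilon\downarrow0$, these sets increase to $J$. The extensions are unique, so they patch. This proves the assertion.

### Step 4. The leaf closures have a common point

Apply Step 3 with $m=2$ to the structure sheaf. It shows that $J(L,L')\cap\{\varphi_2>c\}$ is nonempty for every $c$. Hence $\overline L\cap\overline{L'}\neq\emptyset$ for any two leaves.

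Let $\Lambda_0$ be a minimal nonempty closed union of leaves. For any leaf $L$, the set $\overline L\cap\Lambda_0$ is a nonempty closed union of leaves. So $\Lambda_0\subset\overline L$.

For $0<\delta<1$ put
$$N_m(\delta)=\{|y_j-x|<\delta|x|\text{ for all }j\}\subset M_m.$$
These sets form another basis of neighbourhoods of $\Delta_m$. Since all leaf closures contain $\Lambda_0$, each $N_m(\delta)$ meets every $J(L_1,\dots,L_m)$.

### Step 5. Descent

Choose $\delta_0$ so that $[x]\in U$ whenever $[x,y]\in N_1(\delta_0)$ and $[y]\in\Lambda$. Then choose successively $c_1,\delta_1,c_2$ and $\delta_2\le\delta_1$ with
$$N_1(\delta_1)\subset\{\varphi_1>c_1\}\subset N_1(\delta_0),\qquad N_2(\delta_2)\subset\{\varphi_2>c_2\}\subset N_2(\delta_1).$$
The set $U'=\bigcup_L\varpi(J(L)\cap N_1(\delta_2))$ is an open neighbourhood of $\Lambda$ contained in $U$.

Let $\mathcal F$ be reflexive on $U$. For each leaf $L$, Step 3 gives a reflexive sheaf $\mathcal E_L$ on $J(L)$ and an isomorphism $\alpha_L:\mathcal E_L\to\varpi^*\mathcal F$ over $\{\varphi_1>c_1\}$. We suppress pullbacks to fibre products from the notation.

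The isomorphism $\alpha_L^{-1}\alpha_{L'}$ is defined on $J(L,L')\cap\{\varphi_2>c_2\}$. By Step 3 it extends to an isomorphism $\Phi_{LL'}:\mathcal E_{L'}\to\mathcal E_L$ on $J(L,L')$. The identity
$$\Phi_{LL'}\Phi_{L'L''}=\Phi_{LL''}$$
holds on the nonempty open set $J(L,L',L'')\cap N_3(\delta_2)$. It therefore holds on the whole connected manifold $J(L,L',L'')$.

Consider all local holomorphic sections $s$ of the maps $\varpi:J(L)\to\mathbb P^n$. Their domains cover $\mathbb P^n$. The isomorphisms $(s,s')^*\Phi_{LL'}$ satisfy the cocycle condition, so they glue the sheaves $s^*\mathcal E_L$ into a coherent sheaf $\mathcal G$ on $\mathbb P^n$.

The sections with image in $N_1(\delta_2)$ have domains covering $U'$. Any pair of them maps into $N_2(\delta_2)$, where $\Phi_{LL'}=\alpha_L^{-1}\alpha_{L'}$. So the maps $s^*\alpha_L$ patch to an isomorphism $\mathcal G|_{U'}\cong\mathcal F|_{U'}$. The double dual of $\mathcal G$ is the required extension.

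For uniqueness, let $\mathcal H$ be reflexive on $\mathbb P^n$, and let $\sigma$ be a section of $\mathcal H$ near $\Lambda$. By Step 3, $\varpi^*\sigma$ extends from $\{\varphi_1>c\}$, for a large $c$ independent of $L$, to a section $\sigma_L$ on $J(L)$. By Step 4 and the identity theorem, $\sigma_L=\sigma_{L'}$ on $J(L,L')$. So the sections $s^*\sigma_L$ patch to a global section of $\mathcal H$ equal to $\sigma$ near $\Lambda$. Applied to $\mathcal Hom$ sheaves, this shows that an isomorphism near $\Lambda$ between two extensions extends to $\mathbb P^n$. ∎

## 7. Sharpness: proof of Theorem E

**(1)** We use a union of linear subspaces, in the spirit of the examples in [DF].

Put $k_1=k_2=n-q+1$ and $k_3=n-r+1$. The hypotheses give $k_i-1\le n-2$ and $\sum(k_i-1)\ge n-2$. So $\{4,\dots,n+1\}$ is the union of three subsets $A_i$ with $|A_i|=k_i-1$. Put $I_i=\{i\}\cup A_i$, and define on $\mathbb P^n$
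$$\Pi_i=\{Z_j=0:j\in I_i\},\qquad \rho_i=\log\frac{|Z|^2}{\sum_{j\in I_i}|Z_j|^2}.$$
The function $\rho_i$ is strictly plurisubharmonic on the fibres of the projection $\mathbb P^n\setminus\Pi_i\to\mathbb P^{k_i-1}$, so it has type $k_i$.

On $X=\mathbb P^n\setminus\bigcup\Pi_i$, the function $\rho=\max\rho_i$ is a $q$-convex exhaustion with corners, and $\rho_3$ is $r$-convex. If $r=n$, then $\Pi_3$ is a hyperplane and $X\subset\mathbb C^n$.

Let $T_i=\Pi_i\cup\{\rho_i>\log3\}$. Since the $I_i$ cover all indices, $T_1\cap T_2\cap T_3=\emptyset$. The transition functions $g_{12}=g_{23}=1$ and $g_{31}=-1$ therefore define a line bundle $\mathcal N$ on $\bigcup T_i$.

Suppose its restriction to $\{\rho>\log3\}$ extended to $X$. Gluing the extension to $\mathcal N$ would give a line bundle on $\mathbb P^n$. That bundle is trivial on $\Pi_1$, which contains a line, so it is trivial on $\mathbb P^n$.

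A nowhere vanishing section is given by functions $s_i\in\mathcal O^*(T_i)$, and $s_i$ is a constant $a_i\neq0$ on $\Pi_i$. The $\Pi_i$ meet pairwise, as one sees from the first three coordinate points. Hence $a_1=a_2=a_3=-a_1$, a contradiction.

**(2)** Write $z=(x+iy,v,v')\in\mathbb C\times\mathbb C^a\times\mathbb C^b$, with $a+b=n-1$ and $a,b\ge q-1$. The functions
$$\rho_1=x+2x^2-y^2+|v|^2-2|v'|^2,\qquad \rho_2=-x+2x^2-y^2-2|v|^2+|v'|^2$$
are $q$-convex. With $\xi=x+\frac32(|v|^2-|v'|^2)$ we have
$$\min(\rho_1,\rho_2)=2x^2-y^2-\tfrac12(|v|^2+|v'|^2)-|\xi|,\qquad 2x^2\le4\xi^2+9(|v|^2+|v'|^2)^2.$$
Hence $\min(\rho_1,\rho_2)<0$ on $0<|z|\le\delta$ for small $\delta$. Choose $\eta>0$ with $\min(\rho_1,\rho_2)<-\eta$ on $\delta/2\le|z|\le\delta$. Then
$$\rho=\max(\rho_1+\eta,\ \rho_2+\eta,\ |z|^2-\delta^2)$$
is a $q$-convex exhaustion with corners. Let $W_1,W_2,W_3$ be the sets where its three branches are positive.

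The set $O=W_1\cap W_2\cap\{|z|<\delta/2\}$ is open and closed in $W_1\cap W_2$, contains 0, and misses $W_3$. Define a line bundle on $\{\rho>0\}$ by taking $g_{12}=-1$ on $O$, and all transition functions equal to 1 otherwise.

If this bundle extended to $\mathbb C^n$, it would be trivial, with a nowhere vanishing section $(s_1,s_2,s_3)$. By Hartogs' theorem, $s_3$ extends to an entire function $f$. The closed positive $x$-axis lies in $W_1$, the closed negative $x$-axis lies in $W_2$, and both meet $W_3$. The identity theorem gives $s_1(0)=f(0)=s_2(0)$. This contradicts $s_1(0)=-s_2(0)\neq0$.

**(3)** By [At], an elliptic curve $C$ carries a stable bundle $E$ of rank $d$ and degree $2d+1$. For all $x,y\in C$, the bundle $E(-x-y)$ is stable of degree 1, so its $H^1$ vanishes. Hence $\mathcal O_{\mathbb P(E)}(1)$ is very ample. Since $h^0(E)=2d+1$, it embeds the $d$-fold $\Lambda=\mathbb P(E)$ in $\mathbb P^{2d}\subset\mathbb P^n$.

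Pull back to $\Lambda$ a nontrivial line bundle of order 2 on $C$. Being flat, it extends to a tubular neighbourhood of $\Lambda$. Its restriction to $\Lambda$ is nontrivial and torsion, so it is not the restriction of any $\mathcal O(a)$. ∎
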